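\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\sg}{{\sf g}}
\newcommand{\sh}{{\sf h}}
\newcommand{\sv}{{\sf v}}
\newcommand{\sF}{{\sf F}}
\newcommand{\ga}{{\sf g}^{[\alpha]}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\RCA}{{\rm RCA}_0}
\newcommand{\ACA}{{\rm ACA}_0}
\newcommand{\ACAp}{{\rm ACA}_0^{+}}
\newcommand{\ATR}{{\rm ATR}_0}
\newcommand{\HYP}{{\rm HYP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{Set-existence strengths of the well-ordering principles}
\author{Claude}
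\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proof-theoretic ordinal of the well-ordering principle for a normal function depends only on the function. We show that its set-existence strength does not. Each regular notation system can be replaced by a computable functorial one with the same order types, whose well-ordering principle does not yield, over $\ACA$, any given non-arithmetical set. This holds relative to every oracle. Thus the characterizations of $\ACAp$ and $\ATR$ by Veblen functions depend on the notation, and well-ordering principles are not linearly ordered on any cone. The function does guarantee that some new sets exist. The main tool is a cone avoidance theorem for descending sequences in Veblen notation systems.
\end{abstract}

\section{Introduction}

A well-ordering principle asserts that a transformation of linear orders preserves well-foundedness. We ask how much of its strength can be read off from the ordinal function which the transformation computes. Subsystems of second-order arithmetic are as in \cite{Simpson}.

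\begin{definition}{\rm
Linear orders have subsets of $\N$ as their fields. $\WO(X)$ says that $X$ is a linear order without an infinite descending sequence, and then $|X|$ is its order type. For a transformation $\sg$ of linear orders,
\[
\WOP(\sg):\Leftrightarrow\forall X\left(\WO(X)\to\WO(\sg(X))\right).
\]
$\vphi_\alpha$ is the $\alpha$-th Veblen function, so $\vphi_0(\gamma)=\omega^\gamma$ and $\vphi_1(\gamma)=\varepsilon_\gamma$. We write $\vphi_\alpha(X)$ and $\sv(X)$ for the standard notation systems \cite{MM} for $\vphi_\alpha(|X|)$ and $\vphi_{1+|X|}(0)$.
}\end{definition}

The subject starts from the following equivalences.

\begin{theorem}\label{th:known}
Over $\RCA$ the following hold.
\begin{enumerate}
\item {\rm (Girard \cite{Girard87}, Hirst \cite{Hirst})} $\WOP(\vphi_0)$ is equivalent to $\ACA$.
\item {\rm (Marcone and Montalb\'an \cite{MM})} For computable $\alpha$, $\WOP(\vphi_\alpha)$ is equivalent to the existence of the $\omega^\alpha$-th jump of every set. In particular $\WOP(\vphi_1)$ is equivalent to $\ACAp$.
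\item {\rm (H. Friedman, see \cite{MM,RW})} $\WOP(\sv)$ is equivalent to $\ATR$.
\end{enumerate}
\end{theorem}

Many further results of this kind are surveyed in \cite{Rathjen}. The three systems $\ACA$, $\ACAp$ and $\ATR$ have the proof-theoretic ordinals $\varepsilon_0$, $\vphi_2(0)$ and $\Gamma_0$. Arai \cite{Arai} found the general law behind these values. Under his conditions on a term structure $\sg$ for a normal function $G$, the ordinal of $\ACA+\WOP(\sg)$ is the least fixed point of $G$. See \cite{PW} for general dilators, and \cite{BCDF} for the base theory $\RCA$.

Arai's formula mentions only the function $G$. It is natural to hope that Theorem \ref{th:known} is likewise part of a dictionary between normal functions and set-existence axioms. A single well-order can of course be presented in a pathological way, but there are two standard safeguards against this. One is to demand that notation systems be functorial, as we do in section \ref{sect:notation}. The other is to compare principles on a cone.

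\begin{definition}{\rm
For a set $Z$ and $\alpha<\omega_1^Z$ let
\[
\cM_\alpha(Z)=\{X: X\le_T Z^{(\xi)}\mbox{ for some }\xi<\omega^\alpha\}.
\]
Thus $\cM_0(Z)$ consists of the sets computable in $Z$, and $\cM_1(Z)$ of the sets arithmetical in $Z$. For computable $\alpha$, an $\omega$-model of $\RCA$ is {\it $\alpha$-closed} if it includes $\cM_\alpha(Z)$ for each of its members $Z$.

A sentence $A$ {\it implies $B$ on a cone} if, for some $Z$, every $\omega$-model of $\ACA+A$ containing $Z$ satisfies $B$.
}\end{definition}

Our main theorem says that there is no such dictionary, even with both safeguards. It applies to all {\it regular} notation systems (Definition \ref{df:system}). These include $\vphi_\alpha$ for $\alpha\ge1$, and $\sv$.

\begin{theorem}\label{th:main}
Let $\sg$ be a regular notation system for a normal function $G$, and let $\alpha\ge1$ be computable. There is a notation system $\ga$ for the same function $G$ with the following properties.
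\begin{enumerate}
\item\label{th:main.1} $\ACA$ proves $\WOP(\sg)\to\WOP(\ga)$ and $\WOP(\ga)\land\WOP(\vphi_\alpha)\to\WOP(\sg)$.
\item\label{th:main.2} The proof-theoretic ordinal of $\ACA+\WOP(\ga)$ is at least the least fixed point of $G$. Equality holds whenever it holds for $\sg$.
\item\label{th:main.3} For every $Z$ and every $C\notin\cM_\alpha(Z)$ there is a countable $\alpha$-closed $\omega$-model of $\WOP(\ga)$ which contains $Z$ and omits $C$.
\end{enumerate}
\end{theorem}

Take $\alpha=1$. However fast $G$ grows, the sets common to all $\omega$-models of $\ACA+\WOP(\sg^{[1]})$ containing $Z$ are just those arithmetical in $Z$. So the function does not guarantee the existence of any particular new set. It does guarantee that new sets exist.

\begin{theorem}\label{th:growth}
Let $\sh$ be a dilator.
\begin{enumerate}
\item\label{th:growth.1} Let $1\le\alpha<\omega_1$. If $|\sh(\gamma)|\ge\vphi_\alpha(\gamma)$ for all sufficiently large countable $\gamma$, then $\WOP(\sh)$ fails in $\cM_\alpha(Z)$ for a cone of sets $Z$.
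\item\label{th:growth.2} If $|\sh(\gamma)|\ge\vphi_\gamma(0)$ for all sufficiently large countable $\gamma$, then $\WOP(\sh)$ fails in the model $\HYP(Z)$ of sets hyperarithmetical in $Z$, for cofinally many $Z$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:examples}
\begin{enumerate}
\item There is a notation system for $\gamma\mapsto\varepsilon_\gamma$ whose well-ordering principle follows from $\ACAp$ and has the ordinal $\vphi_2(0)$. It is not implied by $\ACA$ on a cone, and it does not imply $\ACAp$ on a cone.
\item There is a notation system for $\gamma\mapsto\vphi_{1+\gamma}(0)$ whose well-ordering principle follows from $\ATR$, has the ordinal $\Gamma_0$, and fails in $\HYP(Z)$ for cofinally many $Z$. Neither this principle nor $\ACAp$ implies the other on a cone.
\item The function $\gamma\mapsto\vphi_{1+\gamma}(0)$ has infinitely many notation systems no two of which give principles that are equivalent on a cone.
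\end{enumerate}
\end{cor}

The systems $\ga$ are built for the purpose, but the underlying phenomenon already occurs for the standard systems.

\begin{theorem}\label{th:guard}
Let $\alpha\ge0$ be computable and $C\notin\cM_\alpha(Z)$. There is a countable $\alpha$-closed $\omega$-model which contains $Z$, omits $C$, and satisfies
\[
\forall Y\left(\WO(\vphi_\alpha(Y))\to\WO(\sh(Y))\right)
\]
for every dilator $\sh$.
\end{theorem}

For example, $\forall Y(\WO(\omega^Y)\to\WO(\sv(Y)))$ does not imply $\ACA$ over $\RCA$. Yet over $\ACA$ it is equivalent to $\ATR$ by Theorem \ref{th:known}. Already over $\RCA$ it proves the well-foundedness of the orders $\sv^n(\emptyset)$, whose types are cofinal in $\Gamma_0$, because $\omega^{\sv(Y)}$ embeds into $\sv(Y)$.

Principles which are weak alone but strong together with $\ACA$ were studied by Barnes, Goh and Shore \cite{BGS}. Weakening a principle by strengthening its hypothesis is analogous to slow consistency \cite{FRW}. The construction of $\ga$ uses search trees as in Girard's theory of dilators \cite{Girard81}. Our forcing is related to Friedberg's jump inversion, to Steel's tagged trees \cite{Steel}, and to the large intervals of Avigad and Sommer \cite{AS}. Theorem \ref{th:growth} is what ordinal analysis in $\omega$-logic leads one to expect, and we include it because the same forcing gives a short proof. We do not know whether, conversely, slow growth of $\sh$ makes $\WOP(\sh)$ true in small models.

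Section \ref{sect:notation} defines notation systems, constructs $\ga$, and proves the first two parts of Theorem \ref{th:main}. Section \ref{sect:schema} derives the remaining results from two theorems on descending sequences in $\vphi_\alpha(Y)$. These two theorems are proved in section \ref{sect:forcing}.

\section{Notation systems}\label{sect:notation}

We use Girard's denotation systems \cite{Girard81}. For $x\in X$, the suborders $X_{<x}$ and $X_{\le x}$ have the obvious meaning.

\begin{definition}\label{df:system}{\rm
\begin{enumerate}
\item A {\it denotation system} $\sg$ consists of a computable list of symbols with arities, and a computable rule of comparison. For a linear order $X$, the elements of $\sg(X)$ are the terms $s(x_1,\ldots,x_n)$ with $x_1<\cdots<x_n$ in $X$. The rule compares two terms using only their symbols and the order relations between their arguments. We require that $\RCA$ prove $\sg(X)$ to be linear for every linear $X$.
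\item $\sg$ is a {\it dilator} if $\WOP(\sg)$ is true.
\item A dilator $\sg$ is a {\it notation system} for the normal function $G$ if $|\sg(X)|=G(|X|)$ for all countable well-orders $X$, and there is a unary symbol $c$ such that $\sg(X_{<x})$ is always the initial segment of $\sg(X)$ below $c(x)$.
\item The notation system is {\it regular} if all values of $G$ are epsilon numbers and, for every well-order $X$ with a largest element and every symbol $s$, the terms with symbol $s$ have an upper bound in $\sg(X)$.
\end{enumerate}
}\end{definition}

An embedding of $X$ into $X'$ induces an embedding of $\sg(X)$ into $\sg(X')$. Terms are coded by numbers from which their arguments can be read off.

The system $\vphi_\alpha(Y)$ consists of the normal forms built from $0$ and constants $K_y$ $(y\in Y)$ by $+$ and the functions $\vphi_\beta$ $(\beta<\alpha)$. The constant $K_y$ stands for $\vphi_\alpha(y)$. In this system and in $\sv$, a term is majorized by the result of replacing all its arguments by the largest one. Hence $\vphi_\alpha$ $(\alpha\ge1)$ and $\sv$ are regular.

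For the rest of the section fix $\sg$, $G$ and $\alpha$ as in Theorem \ref{th:main}. Put
\[
P=\vphi_\alpha(\emptyset),\qquad \sF(Y)=\sg(\vphi_\alpha(Y+1)).
\]
Then $P$ is a well-order and $\sF$ is a dilator. Let $\bot$ be a new element, with $X_{<\bot}=X_{\le\bot}=\emptyset$.

\begin{definition}{\rm
Let $X$ be a linear order and $x\in X\cup\{\bot\}$. A {\it certificate at $x$} consists of
\begin{enumerate}
\item[(C1)] an infinite descending sequence $(a_i)$ in $\sg(X_{\le x})$,
\item[(C2)] a linear order $Y$,
\item[(C3)] an infinite descending sequence $(d_i)$ in $\sF(Y)$,
\item[(C4)] an embedding $v:\vphi_\alpha(Y)\to P+X_{<x}$.
\end{enumerate}
}\end{definition}

We present a certificate as an infinite sequence of {\it moves} $(a_i,\chi_i,d_i,v_i)$. Here $\chi$ is the characteristic function of the diagram of $Y$, and $d_i\in\N$. We set $v_i=v(i)$ if $i$ codes an element of $\vphi_\alpha(Y)$, and $v_i=*$ otherwise.

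An infinite sequence of moves presents a certificate iff it satisfies all instances of the following conditions:
\begin{itemize}
\item $a_{i+1}<a_i$;
\item the axioms of linear order for $\chi$;
\item $d_i\in\sF(Y)$ and $d_{i+1}<d_i$;
\item $v_i\ne*$ iff $i\in\vphi_\alpha(Y)$, and $v_i<v_j$ whenever $i<j$ in $\vphi_\alpha(Y)$.
\end{itemize}
Each instance refers to finitely many moves, since a statement about given terms depends only on the restriction of $Y$ to their arguments. Let $S_x$ be the set of nonempty finite sequences of moves which satisfy all instances that refer only to their own entries. With the empty sequence as root, $S_x$ is a tree whose infinite paths are the certificates at $x$.

Write a move as $k(x_1,\ldots,x_n)$. Here $x_1<\cdots<x_n$ are the elements of $X$ occurring in it, and the number $k$ records everything else, including $v_i$ when $v_i\in P$. Order the moves first by $k$, and then lexicographically by their arguments. Note that this order makes no use of the orders of $\sg(X)$, $\sF(Y)$ or $P$.

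\begin{definition}{\rm
Give each $S_x$ the Kleene--Brouwer order, and let
\[
\ga(X)=S_\bot+\sum_{x\in X}(1+S_x).
\]
}\end{definition}

An element of the $x$-th summand is regarded as a term whose largest argument is $x$. Membership in $S_x$ and comparison depend only on the numbers $k$ and on the order relations between the arguments. So $\ga$ is a denotation system, and $\ga(X_{<x})$ is the initial segment below the least element of the $x$-th summand.

\begin{lemma}\label{lem:cert}
$\ACA$ proves that $\WOP(\ga)$ holds iff no well-order has a certificate.
\end{lemma}
\bprf
The initial segments of a certificate form a descending sequence in $\ga(X)$. Conversely, let $X$ be a well-order. A descending sequence in $\ga(X)$ is eventually inside one $S_x$. The moves are ordered as a suborder of an $\omega$-sum of finite powers of $X$, so they are well-ordered. Hence the usual argument for the Kleene--Brouwer order \cite[V.1]{Simpson} gives an infinite path through $S_x$.
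\eprf

\begin{proposition}\label{prp:type}
$|\ga(X)|=G(|X|)$ for every countable well-order $X$.
\end{proposition}
\bprf
We use two facts about a well-founded tree whose root has rank $\rho$ and whose entries come from a well-order of type $\lambda$. First, the Kleene--Brouwer type of the tree without its root is at least $\rho$. Second, the type of the whole tree is at most $(\lambda+1)^{\rho+1}$. The second fact follows by induction on $\rho$, since the type is at most $(\lambda+1)^\rho\cdot\lambda+1$.

Let $x\in X$ and $\gamma=|X_{<x}|$. We show that $|S_x|=G(\gamma+1)$.

By (C1) the tree $S_x$ is well-founded, and the rank of a node is at most the position of its last entry $a_i$ in $\sg(X_{\le x})$. The moves have a type $\lambda\le(\gamma+2)^\omega<G(\gamma+1)$. Consider the nodes whose first move has a given number $k$. By regularity, their entries $a_0$ have positions below some $\rho<G(\gamma+1)$. So these nodes have type at most $(\lambda+1)^{\rho+1}$, which is below the epsilon number $G(\gamma+1)$. Since $S_x$ is the $\omega$-sum of these parts, $|S_x|\le G(\gamma+1)$.

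For the converse, let $\eta$ be the largest ordinal with $\vphi_\alpha(\eta)\le|P|+\gamma$. It exists because $\vphi_\alpha$ is normal and $\vphi_\alpha(0)=|P|$. Let $Y$ be a well-order of type $\eta$, with diagram $\chi$. There is an embedding $v$ as in (C4). Since $\gamma+1\le\vphi_\alpha(\eta+1)$, there is also an embedding $j:\sg(X_{\le x})\to\sF(Y)$. Every finite descending sequence $(a_i)_{i<n}$ in $\sg(X_{\le x})$ now gives a node $(a_i,\chi_i,j(a_i),v_i)_{i<n}$ of $S_x$, and this assignment respects extension. So the root has rank at least $G(\gamma+1)$, and $|S_x|\ge G(\gamma+1)$.

The same argument gives $|S_\bot|=G(0)$. In that case $k$ determines $a_0$, and we take $Y=\emptyset$. As $G$ is normal and its values are epsilon numbers,
\[
|\ga(X)|=G(0)+\sum_{\gamma<|X|}G(\gamma+1)=G(|X|).
\]
\eprf

Thus $\ga$ is a notation system for $G$. We can now prove the easier parts of Theorem \ref{th:main}.

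For part \ref{th:main.1}, argue in $\ACA$. By (C1) and Lemma \ref{lem:cert}, $\WOP(\sg)$ implies $\WOP(\ga)$. Now assume $\WOP(\ga)$ and $\WOP(\vphi_\alpha)$, and let $Y$ be a well-order. Then $X=\vphi_\alpha(Y)+1$ is a well-order; let $x$ be its last element. The map $y\mapsto K_y$ embeds $Y$ into $X_{<x}$ and into $\vphi_\alpha(Y+1)$. So a descending sequence in $\sg(Y)$ would provide both (C1) and (C3). With the inclusion as (C4), this would be a certificate at $x$. Hence $\sg(Y)$ is a well-order.

For part \ref{th:main.2}, note that $\ACA+\WOP(\ga)$ proves the well-foundedness of each finite iterate of $\ga$ on the empty order. These computable orders have the types $G^n(0)$, whose supremum is the least fixed point of $G$. The statement on equality follows from part \ref{th:main.1}.

\section{Proof schema}\label{sect:schema}

The remaining results rest on the next two theorems, which are proved in section \ref{sect:forcing}. For $\alpha<\omega_1^Z$, the system $\vphi_\alpha$ is formed from a $Z$-computable presentation of $\alpha$.

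\begin{theorem}\label{th:basis}{\rm (Cone avoidance)}
Let $\alpha<\omega_1^Z$, let $Y$ be an ill-founded $Z$-computable linear order, and let $C\notin\cM_\alpha(Z)$. Then there is an infinite descending sequence $f$ in $\vphi_\alpha(Y)$ such that $C\notin\cM_\alpha(Z\oplus f)$.
\end{theorem}

Nothing is assumed here about the complexity of the descending sequences in $Y$. They may all compute $C$. In that case $(Z\oplus f)^{(\omega^\alpha)}$ computes $C$ by \cite{MM}, so the level $\cM_\alpha$ is optimal.

\begin{theorem}\label{th:pres}{\rm (Preservation of well-foundedness)}
Let $1\le\alpha<\omega_1^Z$, let $Y$ and $W$ be $Z$-computable linear orders, and let $I\subset Y$ be a nonempty set without a least element. Let $\iota:W\to\vphi_\alpha(Y)$ be a $Z$-computable embedding with $\iota(w)<K_y$ for all $w\in W$ and $y\in I$.

If $\WO(W)$ holds in $\cM_\alpha(Z)$, then there is an infinite descending sequence $f$ in $\vphi_\alpha(Y)$ such that $\WO(W)$ holds in $\cM_\alpha(Z\oplus f)$.
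\end{theorem}

\subsection{Proofs of Theorems \ref{th:guard} and \ref{th:main}}

We begin with Theorem \ref{th:guard}. Since $\omega^\alpha$ is closed under addition, $Y\in\cM_\alpha(V)$ implies $\cM_\alpha(V\oplus Y)=\cM_\alpha(V)$.

We build $Z=Z_0\le_T Z_1\le_T\cdots$ with $C\notin\cM_\alpha(Z_n)$ for all $n$. At stage $n$ we treat one ill-founded linear order $Y\in\cM_\alpha(Z_n)$. Apply Theorem \ref{th:basis} to $Z_n\oplus Y$, and put $Z_{n+1}=Z_n\oplus Y\oplus f$. By bookkeeping we arrange that every ill-founded linear order in
\[
\cM=\bigcup_n\cM_\alpha(Z_n)
\]
is treated. Then $\cM$ is a countable $\alpha$-closed $\omega$-model which contains $Z$ and omits $C$.

Suppose that $\sh$ is a dilator, $Y\in\cM$, and $\sh(Y)$ has a descending sequence. Then $Y$ is ill-founded in the real world. So $\vphi_\alpha(Y)$ has a descending sequence in $\cM$. This proves Theorem \ref{th:guard}.

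For part \ref{th:main.3} of Theorem \ref{th:main} we use the same model, which satisfies $\ACA$ since $\alpha\ge1$. Suppose that $X\in\cM$ has a certificate in $\cM$. By (C3) and Theorem \ref{th:guard} with $\sh=\sF$, there is a descending sequence $f\in\cM$ in $\vphi_\alpha(Y)$. By (C4), $v\circ f\in\cM$ is a descending sequence in $P+X_{<x}$. It never enters $P$, because $P$ is well-founded in the real world. So $\WO(X)$ fails in $\cM$. By Lemma \ref{lem:cert}, $\cM$ satisfies $\WOP(\ga)$. The proof of Theorem \ref{th:main} is complete.

\subsection{Proof of Theorem \ref{th:growth}}

For part \ref{th:growth.1}, let $Z_0$ be any set computing a presentation of $\alpha$. Consider the tuples $(W,w_0,\iota,j)$ such that
\begin{itemize}
\item $W$ is a linear order and $w_0\in W$;
\item $\iota:W\to\vphi_\alpha(W)$ is an embedding with all values below $K_{w_0}$;
\item $j:\vphi_\alpha(W)\to\sh(W)$ is an embedding;
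\item $\WO(W)$ holds in $\cM_\alpha(Z)$, where $Z=Z_0\oplus W\oplus\iota\oplus j$.
\end{itemize}
These tuples form a Borel set.

Let $\gamma$ be a sufficiently large countable fixed point of $\vphi_\alpha$. Take a well-order $W$ of type $\gamma\cdot2$, and let $w_0$ have position $\gamma+1$. Then $\iota$ exists because $\gamma\cdot2<\vphi_\alpha(\gamma+1)$, and $j$ exists by the hypothesis on $\sh$. In this tuple the final segment $W_{\ge w_0}$ has type $\gamma$.

Hence the $\Sigma^1_1$ set of all orders $W_{\ge w_0}$ arising from tuples contains well-orders of unbounded countable type. By $\Sigma^1_1$-boundedness there is a tuple for which $W_{\ge w_0}$ is ill-founded. Let $I$ be the range of an infinite descending sequence in $W_{\ge w_0}$.

Apply Theorem \ref{th:pres} with $Y=W$. In $\cM_\alpha(Z\oplus f)$ the order $W$ is a well-order, while $j\circ f$ descends in $\sh(W)$. So $\WOP(\sh)$ fails there. As $Z_0$ can be arbitrarily large, $\WOP(\sh)$ fails in $\cM_\alpha(V)$ for cofinally many $V$. Above a fixed presentation of $\alpha$, this property of $V$ is Borel and Turing invariant. By Borel determinacy \cite{Martin} it holds on a cone.

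For part \ref{th:growth.2}, suppose that $\WOP(\sh)$ holds in $\HYP(Z)$ for all $Z\ge_T Z_0$. Let $X$ be a linear order, let $f$ descend in $\sh(X)$, and put $V=Z_0\oplus X\oplus f$. Then $V^{(\xi)}$ computes a descending sequence in $X$ for some $\xi<\omega_1^V$.

The pairs $(X,f)$ form a Borel set. By $\Pi^1_1$ number uniformization \cite{Moschovakis}, a $V$-notation for such a $\xi$ can be chosen as a Borel function of $(X,f)$. By boundedness, all the chosen $\xi$ lie below some $\alpha$ with $1\le\alpha<\omega_1$. So $\WOP(\sh)$ holds in $\cM_\alpha(Z)$ for all $Z\ge_T Z_0$ which compute a presentation of $\alpha$. This contradicts part \ref{th:growth.1}, since $\vphi_\gamma(0)\ge\vphi_\alpha(\gamma)$ for $\gamma>\alpha$.

\subsection{Proof of Corollary \ref{cor:examples}}

For the first part take $\sg^{[1]}$ with $\sg=\vphi_1$, and for the second take $\sv^{[1]}$. Theorems \ref{th:known} and \ref{th:main} give the provability in $\ACAp$ and in $\ATR$, and the ordinals. By Theorem \ref{th:main} with $C=Z^{(\omega)}$, neither principle implies $\ACAp$ on a cone.

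By Theorem \ref{th:growth}, the first principle fails in $\cM_1(Z)\models\ACA$ for a cone of $Z$. The second fails in $\cM_2(Z)\models\ACAp$ for a cone of $Z$, and in $\HYP(Z)$ for cofinally many $Z$.

For the third part let $1\le\alpha<\beta<\omega$, and let $Z$ be any set. Take a $\beta$-closed model of $\WOP(\sv^{[\beta]})$ which contains $Z$ and omits $Z^{(\omega^\beta)}$. It satisfies $\WOP(\vphi_\alpha)$ by Theorem \ref{th:known}. If it satisfied $\WOP(\sv^{[\alpha]})$, then it would satisfy $\WOP(\sv)$ and hence $\ATR$. It would then contain $Z^{(\omega^\beta)}$.

\section{Generic descending sequences}\label{sect:forcing}

We now prove Theorems \ref{th:basis} and \ref{th:pres}. Fix $Z$, an ordinal $\alpha<\omega_1^Z$, a $Z$-computable linear order $Y$, and a nonempty set $I\subset Y$ without a least element. For Theorem \ref{th:basis}, let $I$ be the range of any infinite descending sequence in $Y$. Put $E=\vphi_\alpha(Y)$. The letters $\xi,\zeta$ range over ordinals below $\omega^\alpha$, called {\it levels}.

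A condition will consist of a finite descending sequence and finitely many lower bounds. The bound at level $0$ restricts later entries of the sequence. The bound at level $1$ restricts the logarithm of the room left above later bounds at level $0$, and so on. The set $I$ may be very complicated, but the forcing relation will not mention it.

Finitely many elements of $E$ always lie in $\vphi_\alpha(Y_0)$ for a finite $Y_0\subset Y$, and this structure is isomorphic to an ordinal with its true operations. So universal laws of ordinal arithmetic hold in $E$. Call $r>0$ {\it principal} if $s+r=r$ for all $s<r$. The constants $K_y$ and all values of the $\vphi_\beta$ are principal.

For $\xi=\omega^{\beta_1}+\cdots+\omega^{\beta_k}$ in Cantor normal form, put
\[
e^\xi=\vphi_{\beta_1}\circ\cdots\circ\vphi_{\beta_k},
\]
with $e^0$ the identity. These are essentially the hyperexponentials of \cite{FJ}. They are strictly increasing and fix every $K_y$. Since $\vphi_\beta\circ\vphi_{\beta'}=\vphi_{\beta'}$ for $\beta<\beta'$, we have $e^{\xi+\zeta}=e^\xi\circ e^\zeta$.

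\begin{definition}{\rm
A {\it profile} is a function $b$ from levels to $E$ which is $0$ at all but finitely many levels.

For $\xi\le\zeta$, choose $\xi=\xi_0<\cdots<\xi_k=\zeta$ including all levels in $[\xi,\zeta)$ at which $b$ is not $0$. Write $\xi_{i+1}=\xi_i+\delta_i$, and for $u\in E$ put
\[
b_\xi^\zeta(u)=b(\xi_0)+e^{\delta_0}\Bigl(b(\xi_1)+e^{\delta_1}\bigl(\cdots b(\xi_{k-1})+e^{\delta_{k-1}}(u)\cdots\bigr)\Bigr).
\]
In particular $b_\xi^\xi(u)=u$. For $y\in Y$ put
\[
t_\xi(b,y)=b_\xi^\zeta(b(\zeta)+K_y),
\]
where $\zeta\ge\xi$ is any level above which $b$ vanishes.
}\end{definition}

By the laws for $e^\xi$, neither value depends on the choices made. The function $b_\xi^\zeta$ is strictly increasing and depends only on the values of $b$ in $[\xi,\zeta)$. Also $t_0(b,y)=b_0^\xi(t_\xi(b,y))$.

We have $t_\xi(b,y)=b(\xi)+r_\xi(b,y)$, where
\[
r_\xi(b,y)=\begin{cases}K_y&\mbox{if }\alpha=0,\\ \omega^{t_{\xi+1}(b,y)}&\mbox{if }\alpha>0.\end{cases}
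\]
Thus $r_\xi(b,y)$ is principal, is at least $K_y$, is strictly increasing in $y$, and depends only on the values of $b$ above $\xi$. In particular
\begin{equation}\label{eq:split}
t_0(b,y)=b_0^\xi\bigl(b(\xi)+r_\xi(b,y)\bigr).
\end{equation}

\begin{definition}{\rm
A {\it condition} is a pair $p=(\sigma,b)$, where $\sigma$ is a nonempty finite descending sequence in $E$ and $b$ is a profile. The last entry of $\sigma$ is denoted by $\ell(\sigma)$. We write $(\tau,c)\le(\sigma,b)$ if $\tau\supseteq\sigma$ and $c(\xi)\ge b(\xi)$ for all $\xi$.

The condition $(\sigma,b)$ is {\it good via} $y\in I$ if $\ell(\sigma)\ge t_0(b,y)$. It is {\it good} if it is good via some $y\in I$.
}\end{definition}

For $y\in I$, the sequence $\langle K_y\rangle$ with the zero profile is good. Suppose $(\sigma,b)$ is good via $y$, and $y'<y$ is in $I$. Appending $t_0(b,y')$ to $\sigma$ gives a condition which is good via $y'$. So good conditions have arbitrarily long good extensions.

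We use computable infinitary formulas about a function $f:\N\to\N$. An {\it atomic formula} is a finite sequence $\rho$, and it is true of $f$ if $\rho\subset f$. A {\it formula of rank $\xi$} is a conjunction
\[
\theta=\bigwedge_i\lnot\theta_i
\]
over a $Z$-c.e.\ set of formulas, each of which is atomic or has rank below $\xi$. We call the $\theta_i$ the {\it components} of $\theta$. Formulas are given by indices which include their ranks, so there are countably many.

We need two standard facts, see \cite{AK}. First, a set belongs to $\cM_\alpha(V)$ iff it is $\Delta^0_{1+\xi}(V)$ for some level $\xi$. Second, every $\Pi^0_{1+\xi}(Z\oplus f)$ set has the form $\{n:f\models\theta^n\}$ for a $Z$-computable sequence $(\theta^n)$ of formulas of rank $\xi$.

\begin{definition}{\rm
For atomic $\rho$, let $(\sigma,b)\Vdash\rho$ iff $\rho\subseteq\sigma$. For $\theta$ of rank $\xi$, let $(\sigma,b)\Vdash\theta$ iff there is no condition $(\tau,c)\le(\sigma,b)$ which forces a component of $\theta$ and satisfies
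\[
\ell(\tau)\ge c_0^\xi(b(\xi)).
\]
Such a condition $(\tau,c)$ is called a {\it witness} against $(\sigma,b)\Vdash\theta$. Witnesses need not be good.
}\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{lem:basic.1} If $p\Vdash\theta$ and $q\le p$, then $q\Vdash\theta$.
\item\label{lem:basic.2} For $\theta$ of rank $\xi$, whether $(\sigma,b)\Vdash\theta$ does not depend on the values of $b$ above $\xi$.
\item\label{lem:basic.3} For a $Z$-computable sequence $(\theta^n)$ of formulas of rank $\xi$, the relation $p\Vdash\theta^n$ is $\Pi^0_{1+\xi}(Z)$.
\item\label{lem:basic.4} No good condition forces both a formula and one of its components.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:basic.1}. The atomic case is clear. Otherwise a witness against $q\Vdash\theta$ is also a witness against $p\Vdash\theta$, since $c_0^\xi$ is increasing.

\ref{lem:basic.2}. We use induction on $\xi$. Let $b$ and $b'$ agree at all levels $\le\xi$, and let $(\tau,c)$ be a witness against $(\sigma,b)\Vdash\theta$. Replace $c$ by $b'$ at all levels $\ge\xi$. This does not change $c_0^\xi$. By the induction hypothesis, it does not change which components are forced. So we obtain a witness against $(\sigma,b')\Vdash\theta$.

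\ref{lem:basic.3}. Conditions are finite objects. Their order and the inequality required of a witness are $Z$-computable. The claim follows by effective transfinite induction on $\xi$.

\ref{lem:basic.4}. Let $q=(\tau,c)$ be good, and suppose it forces a component of a formula $\theta$ of rank $\xi$. By (\ref{eq:split}), $\ell(\tau)\ge c_0^\xi(c(\xi))$. So $q$ is itself a witness against $q\Vdash\theta$.
\eprf

The next lemma is the central step. It turns an arbitrary witness into a good one.

\begin{lemma}\label{lem:step}
Let $p=(\sigma,b)$ be good via $y$, let $y'<y$ be in $I$, and let $\xi$ be a level. Put $r=r_\xi(b,y')$ and $r^+=r_\xi(b,y)$. For $u\ge b(\xi)$, let $p_u\le p$ be obtained from $p$ by changing $b(\xi)$ to $u$.
\begin{enumerate}
\item\label{lem:step.1} If $u+r\le b(\xi)+r^+$, then $p_u$ is good.
\item\label{lem:step.2} If $\theta$ has rank $\xi$ and $p_{u+r}\nVdash\theta$, then some good $q\le p_u$ forces a component of $\theta$.
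\end{enumerate}
In particular, $p^*=p_{b(\xi)+r}$ is good, and for each $\theta$ of rank $\xi$ with $p^*\nVdash\theta$, some good $q\le p$ forces a component of $\theta$.
\end{lemma}
\bprf
\ref{lem:step.1}. Let $b'$ be the profile of $p_u$. By (\ref{eq:split}),
\[
t_0(b',y')=b_0^\xi(u+r)\le b_0^\xi(b(\xi)+r^+)=t_0(b,y)\le\ell(\sigma).
\]

\ref{lem:step.2}. Let $(\tau,c)$ be a witness against $p_{u+r}\Vdash\theta$, so that $\ell(\tau)\ge c_0^\xi(u+r)$. Let $c'$ agree with $c$ below $\xi$, take the value $u$ at $\xi$, and agree with $b$ above $\xi$. Put $q=(\tau,c')$. Then $q\le p_u$. By Lemma \ref{lem:basic}.\ref{lem:basic.2}, $q$ forces the same components of $\theta$ as $(\tau,c)$. By (\ref{eq:split}),
\[
t_0(c',y')=c_0^\xi(u+r)\le\ell(\tau).
\]
So $q$ is good via $y'$.

For the last statement, $r^+$ is principal and $r<r^+$, so $r+r\le r^+$. Apply part \ref{lem:step.1} with $u=b(\xi)+r$, and part \ref{lem:step.2} with $u=b(\xi)$.
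\eprf

A set of good conditions is {\it dense} if every good condition has an extension in it. Call a sequence $p_0\ge p_1\ge\cdots$ of good conditions $p_n=(\sigma_n,b_n)$ {\it generic} if the lengths of the $\sigma_n$ are unbounded and, for each non-atomic formula $\theta$, some $p_n$ forces $\theta$ or a component of $\theta$. Then $f=\bigcup_n\sigma_n$ is an infinite descending sequence in $E$. By Lemma \ref{lem:step} these requirements are dense. So there is a generic sequence meeting any countably many further dense sets.

\begin{lemma}\label{lem:truth}
For a generic sequence, $f\models\theta$ iff $p_n\Vdash\theta$ for some $n$.
\end{lemma}
\bprf
The atomic case is clear, and we continue by induction on the rank. Suppose that some $p_n$ forces $\theta$. By parts \ref{lem:basic.1} and \ref{lem:basic.4} of Lemma \ref{lem:basic}, no $p_m$ forces a component of $\theta$. So all components are false of $f$, and $f\models\theta$. If no $p_n$ forces $\theta$, then some $p_m$ forces a component. That component is true of $f$, and so $f\not\models\theta$.
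\eprf

\noindent
{\bf Proof of Theorem \ref{th:basis}.}
Replace $C$ by its join with its complement. Then $C$ is not $\Pi^0_{1+\xi}(Z)$ for any level $\xi$.

Let $(\theta^n)$ be a $Z$-computable sequence of formulas of rank $\xi$. Let $D$ be the set of good $q$ such that, for some $n$, either $n\notin C$ and $q\Vdash\theta^n$, or $n\in C$ and $q$ forces a component of $\theta^n$. We show that $D$ is dense.

Given a good $p$, form $p^*$ as in Lemma \ref{lem:step}. It does not depend on $n$. So the set $S=\{n:p^*\Vdash\theta^n\}$ is $\Pi^0_{1+\xi}(Z)$ by Lemma \ref{lem:basic}.\ref{lem:basic.3}, and hence $S\ne C$. If there is an $n\in S\setminus C$, then $p^*\in D$. If there is an $n\in C\setminus S$, then Lemma \ref{lem:step} gives an extension of $p$ in $D$.

Take a generic sequence meeting all these sets $D$. By Lemma \ref{lem:truth}, $C\ne\{n:f\models\theta^n\}$ for every such sequence $(\theta^n)$. Therefore $C\notin\cM_\alpha(Z\oplus f)$.
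\eprf

\noindent
{\bf Proof of Theorem \ref{th:pres}.}
Since $\alpha\ge1$, the models in question satisfy $\ACA$. In them $\WO(W)$ means that every nonempty subset of $W$ has a least element.

Let $(\theta^w)_{w\in W}$ be a $Z$-computable family of formulas of rank $\xi$. Let $D$ be the set of good $q$ for which one of the following holds:
\begin{itemize}
\item $q$ forces all $\theta^w$;
\item for some $w$, $q$ forces a component of $\theta^w$ and forces $\theta^{w'}$ for all $w'<w$.
\end{itemize}
We show that $D$ is dense.

Let $p=(\sigma,b)$ be good, and use the notation of Lemma \ref{lem:step}. Put $s=t_{\xi+1}(b,y')$ and $s^+=t_{\xi+1}(b,y)$, so that $r=\omega^s$ and $r^+=\omega^{s^+}$. The principal element $r_{\xi+1}(b,y)$ exceeds both $r_{\xi+1}(b,y')$ and $K_{y'}$. Hence $s+K_{y'}<s^+$. Define
\[
u(w)=b(\xi)+\omega^{s+\iota(w)}\quad(w\in W),\qquad u(\infty)=b(\xi)+\omega^{s+K_{y'}}.
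\]
Since $\iota$ is increasing and has its values below $K_{y'}$, we obtain
\begin{equation}\label{eq:room}
u(w')+r\le u(w)\quad(w'<w\le\infty),\qquad u(\infty)+r\le b(\xi)+r^+.
\end{equation}
By Lemma \ref{lem:basic}.\ref{lem:basic.3}, the set
\[
S=\{w\in W:p_{u(w)+r}\nVdash\theta^w\}
\]
belongs to $\cM_\alpha(Z)$.

Suppose first that $S$ is empty. By (\ref{eq:room}) and Lemma \ref{lem:step}.\ref{lem:step.1}, $p_{u(\infty)}$ is good. It extends every $p_{u(w)+r}$, so it forces every $\theta^w$.

Otherwise $S$ has a least element $w$. By Lemma \ref{lem:step}.\ref{lem:step.2}, some good $q\le p_{u(w)}$ forces a component of $\theta^w$. For $w'<w$ we have $q\le p_{u(w')+r}$ by (\ref{eq:room}), and $w'\notin S$. So $q\Vdash\theta^{w'}$. In both cases $p$ has an extension in $D$.

Take a generic sequence meeting all these sets $D$. Every subset of $W$ in $\cM_\alpha(Z\oplus f)$ has the form $\{w:f\not\models\theta^w\}$ for one of the families considered. By Lemma \ref{lem:truth}, it is empty or has a least element.
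\eprf

\end{document}
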